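\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[White Noises and Sparse Stochastic Processes]
{Infinite Divisibility of White Noises and Sparse Stochastic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A white noise on $\RR^d$ is a stationary generalized random process with independent values at every point. The theory of sparse stochastic processes starts from this definition of Gelfand and Vilenkin, but derives its conclusions only for the subclass of L\'evy noises. We study what the definition itself implies. We prove that a white noise whose observations on shrinking balls tend to zero at a polynomial rate is infinitely divisible, and is the sum of a Gaussian noise and a Poisson field of multipoles. This covers every white noise of finite variance whose spectral density has degree less than $d$. For every even degree larger than $d$ we give an explicit white noise that is not infinitely divisible. We also construct two different white noises with the same law on every ball of diameter less than one, so that white noises admit no classification by local characteristics. Finally, we show that the alternative between Gaussian and sparse behavior holds without any extra assumption: a non-Gaussian white noise always has an observation with Poisson-type or heavier tails.
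\end{abstract}

\maketitle

\section{Introduction}

Let $\cD$ and $\cS$ be the spaces of real compactly supported $C^\infty$ functions and of real Schwartz functions on $\RR^d$. We write $\hat f(\xi)=\int e^{-i\langle x,\xi\rangle}f(x)dx$ and $\tau_yf=f(\cdot-y)$. A {\em generalized random process} $w$ is a linear map from $\cD$ to real random variables that is continuous in probability. Its law is determined by the {\em characteristic functional} $\cZ_w(f):=\E e^{iw(f)}$. We call $w$ a {\em white noise} if
\begin{itemize}
\item[(W1)] $w(\tau_yf)$ and $w(f)$ have the same law for all $f\in\cD$ and $y\in\RR^d$;
\item[(W2)] $w(f)$ and $w(g)$ are independent whenever $f$ and $g$ have disjoint supports.
\end{itemize}
By linearity, (W2) extends to two families of test functions supported in disjoint sets. We say that $w$ is {\em infinitely divisible} if every vector $(w(f_1),\ldots,w(f_n))$ is.

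White noises are the driving terms of the innovation model of signal processing \cite{UT}, whose scale-invariant prototype is
\begin{equation}\label{spde}
(-\triangle)^{\gamma/2}\Phi=w.
\end{equation}
Sun and Unser \cite{SU} constructed $p$-integrable left-inverses of the fractional Laplacian and used them to solve \eqref{spde} for impulsive Poisson noise. Their work has been extended to general L\'evy noises and to other operators \cite{FAU,FH,Be}. The main statistical conclusion of the theory is that the observations of $w$ and $\Phi$ are infinitely divisible, and therefore either Gaussian or {\em sparse}, in the sense of having heavier tails than any Gaussian \cite{AU,UT}.

These results are not derived from (W1) and (W2). They rest on the case $m=0$ of the formula
\begin{equation}\label{gv}
\cZ_w(f)=\exp\Big(\int_{\RR^d}\Psi(J_mf(x))dx\Big),\qquad J_mf:=(\partial^{\bf j}f)_{|{\bf j}|\le m},
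\end{equation}
of Gelfand and Vilenkin \cite[Chapter III, \S4]{GV}, where $\Psi$ is continuous and $\Psi(0)=0$. For $m=0$ they proved that \eqref{gv} is a characteristic functional exactly when $\Psi$ is a L\'evy exponent, and $w$ is then called a {\em L\'evy noise}. For $m\ge1$ they proved only that this condition is sufficient, and they did not determine the general white noise. The functionals involved were studied further by Rao \cite{Rao}.

When $w$ extends to an atomless random measure, infinite divisibility is classical \cite{Pr}: one cuts $f$ into many small pieces with disjoint supports. In general only smooth cutoffs may be used. The pieces then overlap, and the terms located along the cuts can be much larger than $w(f)$ itself. This happens already for the derivative of a L\'evy noise.

\smallskip
{\bf Question 1}: {\em Is every white noise infinitely divisible?}
\smallskip

Our first two results show that the answer depends on how rough the noise is compared with the dimension. For a real polynomial $a$ in $d$ variables, let $|a|_m$ be the Euclidean norm of its coefficients if $\deg a\le m$, and $|a|_m=\infty$ otherwise. We write $s\wedge t=\min(s,t)$.

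\begin{Tm}\label{id.tm}
Let $w$ be a white noise. Assume that there is $\delta>0$ such that
\begin{equation}\label{small}
\E\big(1\wedge|w(f(\cdot/\epsilon))|\big)=O(\epsilon^\delta)\quad\text{as }\epsilon\to0,\quad\text{for every }f\in\cD.
\end{equation}
Then $w$ is infinitely divisible, and
\begin{multline}\label{lk}
\log\cZ_w(f)=ib\int_{\RR^d} f(x)dx-\frac12\int_{\RR^d} P_0(\xi)|\hat f(\xi)|^2d\xi\\
+\int_{\RR^d}\int\Big(e^{ia(\partial)f(x)}-1-ia(\partial)f(x){\bf 1}_{|a|_m\le1}\Big)\nu(da)dx.
\end{multline}
Here $b\in\RR$, $m\ge0$ is an integer, $P_0$ is an even nonnegative polynomial, and $\nu$ is a measure on the nonzero real polynomials with $\int(1\wedge|a|_m^2)\nu(da)<\infty$.
\end{Tm}

No moments are assumed, and every L\'evy noise satisfies \eqref{small}. If a white noise has finite variance, then its covariance is supported on the diagonal, so that ${\rm Var}\,w(f)=\int P|\hat f|^2$ for a nonnegative polynomial $P$ \cite{GV}. We call the integer $k=\frac12\deg P$ the {\em order} of $w$. Since $\E|w(f(\cdot/\epsilon))|^2=O(\epsilon^{d-2k})$, Theorem \ref{id.tm} shows that {\bf every white noise of order $k<d/2$ is infinitely divisible}.

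The number $d/2$ is the true threshold. Set $\|f\|_{H^k}^2:=(2\pi)^{-d}\int(1+|\xi|^2)^k|\hat f(\xi)|^2d\xi$.

\begin{Tm}\label{nonid.tm}
Let $d\ge1$ and let $k>d/2$ be an integer. For all sufficiently small $\epsilon>0$,
\begin{equation}\label{example}
\cZ_w(f)=\exp\Big(-\frac12\|f\|_{H^k}^2-\int_{\RR^d}\frac{f(x)^2}{1+f(x)^2}dx+\epsilon\int_{\RR^d}\big(1-\cos f(x)\big)dx\Big)
\end{equation}
is the characteristic functional of a rotation-invariant white noise of order $k$ with finite moments of all orders. If $f\in\cD$ equals $1$ on a nonempty open set, then $w(f)$ is {\bf not} infinitely divisible.
\end{Tm}

In odd dimensions these theorems decide Question 1 for every order. In even dimensions we leave the single order $k=d/2$ open.

The functional \eqref{example} still has the form \eqref{gv}, with a signed L\'evy measure. One could therefore hope to describe all white noises by enlarging the class of exponents $\Psi$.

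\smallskip
{\bf Question 2}: {\em Does every white noise have the form \eqref{gv} or \eqref{lk}? Is its law at least determined by its law on a small ball?}

\begin{Tm}\label{nonlocal.tm}
In every dimension there are white noises $w_0$ and $w_1$, with finite moments of all orders, such that
\begin{itemize}
\item[(i)] $\cZ_{w_0}(f)=\cZ_{w_1}(f)$ whenever the support of $f$ contains no translate of $[0,1]^d$;
\item[(ii)] $w_0$ is infinitely divisible and has the form \eqref{gv}, while $w_1$ has neither property.
\end{itemize}
\end{Tm}

The noises in Theorems \ref{nonid.tm} and \ref{nonlocal.tm} are random tempered distributions. They also satisfy the formally stronger version of (W2) in which only $fg=0$ is required.

Since infinite divisibility can fail, the known proof of the alternative between Gaussian and sparse behavior does not cover all white noises. Our last result shows that the alternative is nevertheless true.

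\begin{Tm}\label{sparse.tm}
Let $w$ be any white noise. Then either $w$ is Gaussian, or there are $f\in\cD$ and $C>0$ such that
\begin{equation}\label{tail}
\limsup_{s\to\infty}e^{Cs\log s}\,\PP(|w(f)|>s)=\infty.
\end{equation}
\end{Tm}

Poisson noise with unit amplitudes shows that the rate $s\log s$ cannot be improved.

Several ideas in the proofs have earlier sources. The cluster expansion for finitely dependent variables is a standard tool \cite{KP,FV}, and Marcinkiewicz's theorem was used by Janson \cite{Ja} to identify Gaussian limits of dependent sums. On the real line, probability laws with a signed L\'evy measure go back to L\'evy, Cram\'er and Linnik; see \cite{LO,LPS}. The new point in Theorem \ref{nonid.tm} is an estimate that is uniform over all finite-dimensional marginals. For functionals subject to no positivity condition, it is observed in \cite{BDLR} that additivity over disjoint supports is weaker than locality. The nonclassical noises of Tsirelson and Vershik \cite{TV} are different objects: they are families of $\sigma$-fields rather than linear processes.

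The paper is arranged as follows. In Section \ref{id.section} we prove a theorem on sums of small finitely dependent vectors and deduce Theorem \ref{id.tm}. In Section \ref{mask.section} we show that a rough Gaussian noise and a Poisson noise together can hide an extra impulse, and deduce Theorems \ref{nonid.tm} and \ref{nonlocal.tm}. Section \ref{sparse.section} contains the proof of Theorem \ref{sparse.tm} and applications to dilation-invariant noises and to \eqref{spde}.

The letter $C$ stands for positive constants whose values may change from line to line.

\section{Infinitely Divisible White Noises}\label{id.section}

We first establish infinite divisibility in a discrete setting (Theorem \ref{sum.tm}), and then identify the infinitely divisible white noises (Theorem \ref{lk.tm}). Theorem \ref{id.tm} is proved in the last subsection.

\subsection{Sums of small finitely dependent vectors}
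Distances in $\ZZ^d$ are measured in the maximum norm. A random family indexed by a subset of $\ZZ^d$ is {\em $r$-dependent} if any two subfamilies whose index sets are at distance greater than $r$ are independent. A set is {\em $r$-connected} if any two of its points are joined within the set by steps of length at most $r$.

\begin{Tm}\label{sum.tm}
Let $S$ be a random vector in $\RR^m$ and let $\delta>0$. Assume that for every $n\ge1$ we have $S=\sum_{k\in\Lambda_n}X_{n,k}$, where $\Lambda_n\subset\ZZ^d$, the family $(X_{n,k})_{k\in\Lambda_n}$ is $1$-dependent, and
$$\#\Lambda_n\le Cn^d,\qquad \E(1\wedge|X_{n,k}|)\le Cn^{-\delta}.$$
Then $S$ is infinitely divisible.
\end{Tm}

The sum $\sum_k\E(1\wedge|X_{n,k}|^2)$ may grow like a power of $n$, so large cancellations are allowed. The proof uses two lemmas.

A {\em cluster} in a finite set $\Lambda\subset\ZZ^d$ is a finite sequence $\Gamma=(U_1,\ldots,U_s)$ of nonempty $r$-connected subsets of $\Lambda$ whose union is $r$-connected. Its size is $|\Gamma|:=\sum_l\#U_l$.

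\begin{Lm}\label{cluster.lm}
There are $\rho=\rho(d,r)\in(0,1)$ and coefficients $c_\Gamma$, bounded in terms of $|\Gamma|$ and equal to $1$ when $|\Gamma|=1$, with the following property. Let $(u_k)_{k\in\Lambda}$ be an $r$-dependent complex family with $|u_k|\le2$ and $\E|u_k|\le q$, and assume that $\theta:=2q^{1/(r+1)^d}/\rho\le1$. Then
\begin{equation}\label{cluster}
\E\prod_{k\in\Lambda}(1+u_k)=\exp\Big(\sum_\Gamma c_\Gamma z_\Gamma\Big),\qquad z_\Gamma:=\prod_{l=1}^s\E\prod_{k\in U_l}u_k,
\end{equation}
where
\begin{equation}\label{clustertail}
|z_\Gamma|\le(\theta\rho)^{|\Gamma|}\qquad\text{and}\qquad\sum_\Gamma|c_\Gamma|\rho^{|\Gamma|}\le\#\Lambda.
\end{equation}
\end{Lm}

\begin{proof}
Put $z_U=\E\prod_{k\in U}u_k$. Some residue class modulo $r+1$ contains at least $\#U/(r+1)^d$ points of $U$, and the corresponding variables are independent. Hence $|z_U|\le(\theta\rho)^{\#U}$.

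Expand the product in \eqref{cluster} and factor each term over $r$-connected components. The result is the partition function of a polymer model whose polymers are the $r$-connected sets $U$, with weights $z_U$. Two polymers are compatible when their distance exceeds $r$. At most $C^s$ polymers of cardinality $s$ contain a given point. So for small $\rho$, the sum of $(e\rho)^{\#U'}$ over the polymers $U'$ incompatible with $U$ is at most $\#U$. Under this condition, the cluster expansion theorem (\cite{KP}, \cite[Proposition 5.3 and Theorem 5.4]{FV}) gives \eqref{cluster} and the second bound in \eqref{clustertail}, with $c_\Gamma$ the Ursell coefficients.
\end{proof}

The second lemma regroups the terms so that a large term is unlikely to have a large neighbor.

\begin{Lm}\label{regroup.lm}
Under the assumptions of Theorem \ref{sum.tm}, there is $r$, independent of $n$, such that $S=\sum_{k\in\Lambda_n}Y_{k}$ for an $r$-dependent family $Y_k=Y_{n,k}$ with
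\begin{equation}\label{ysmall}
\E(1\wedge|Y_k|)\le Cn^{-\delta/2}.
\end{equation}
Moreover, for fixed $u,R>0$, all large $n$, and all $j\ne k$ at distance at most $R$,
\begin{equation}\label{pair}
\E\big[{\bf 1}_{|Y_k|>u}(1\wedge|Y_j|)\big]\le Cn^{-\delta/4}\PP(|Y_k|>u)+Cn^{-d-1}.
\end{equation}
\end{Lm}

\begin{proof}
Write $X_k=X_{n,k}$, with $X_k=0$ outside $\Lambda_n$. Call a site $k$ {\em bad} if $|X_k|>n^{-\delta/2}$, and {\em good} otherwise. A site is bad with probability at most $p:=Cn^{-\delta/2}$. Fix an integer $\ell\ge4(d+1)/\delta$ and put $L=2^d\ell$. An {\em island} is an $\ell$-connected component of the set of bad sites.

For each island $I$ with at most $L$ sites, put $Y_k=\sum_{j\in I}X_j$ at its lexicographically first site, and $Y_k=0$ at its other sites. Put $Y_k=X_k$ everywhere else. The total sum is unchanged. As $Y_k$ depends only on the $X_j$ within distance $\ell L$ of $k$, we may take $r=2\ell L+1$. The bound \eqref{ysmall} holds because $Y_k=X_k$ at good sites.

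To prove \eqref{pair}, we may assume that $R\ge\ell$ is an integer. For large $n$, the inequality $|Y_k|>u$ forces $k$ to be bad. Any $L$ sites include $\ell$ sites that are congruent modulo $2$, and these carry independent variables. So $k$ belongs to an island with more than $L$ sites with probability at most $Cp^\ell\le Cn^{-d-1}$.

Now let $I$ be one of the boundedly many $\ell$-connected sets with at most $L$ sites and with first site $k$. For $s\ge0$, let $A_s$ be the event that all sites of $I$ are bad, $|\sum_{j\in I}X_j|>u$, and all sites at distance $1,\ldots,s$ from $I$ are good. Put $a_s=\PP(A_s)$. The event $A_{s-1}$ is independent of the variables at distance $s+1$ from $I$. Therefore
$$a_s-a_{s+1}\le Cp\,a_{s-1},\qquad 1\le s\le R.$$
If $a_s<\sqrt p\,a_{s-1}$ for all $1\le s\le\ell$, then $a_\ell\le p^{\ell/2}$. Otherwise $a_s\ge\sqrt p\,a_{s-1}$ for some $s\le\ell$. In that case
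$$a_{s+1}\ge(1-C\sqrt p)a_s\ge\sqrt p\,a_s,$$
and by induction the same holds for all larger indices up to $R$. In both cases,
$$\PP(A_\ell\setminus A_R)\le C\sqrt p\,\PP(A_\ell)+Cn^{-d-1}.$$
On $A_R$ the site $j$ is either good or in $I\setminus\{k\}$, so $|Y_j|\le n^{-\delta/2}$. The events $A_\ell$ belonging to different sets $I$ are disjoint, and their union is the event that $|Y_k|>u$ and the island of $k$ has at most $L$ sites. Summing over $I$ gives \eqref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum.tm}]
Let $Y_k$ be as in Lemma \ref{regroup.lm}. Let $\Pi_n$ be the sum of the laws of the $Y_k$, and put $M_n(u)=\Pi_n\{|a|>u\}$.

{\em Step 1: the logarithm of the characteristic function.}\quad
For $|t|\le n^{\delta/4}$ and large $n$, Lemma \ref{cluster.lm} applies to $u_k=e^{i\langle t,Y_k\rangle}-1$ with $q=Cn^{-\delta/4}$. The series in \eqref{cluster} is continuous in $t$, vanishes at $t=0$, and is bounded by $Cn^d$. As $n$ is arbitrary,
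$$\E e^{i\langle t,S\rangle}=e^{F(t)},\qquad |F(t)|\le C(1+|t|)^{4d/\delta},\qquad t\in\RR^m,$$
where $F$ is continuous and $F(0)=0$. By \eqref{clustertail} we can fix $K$, independent of $n$, such that the clusters of size greater than $K$ contribute $O(1/n)$ whenever $q=O(n^{-\delta/4})$.

For $\Gamma=(U_1,\ldots,U_s)$, take independent copies $Y^{(1)},\ldots,Y^{(s)}$ of the family $(Y_k)$, and list the vectors $Y_k^{(l)}$, $k\in U_l$, as $y_1,\ldots,y_{|\Gamma|}$. Two entries of the list are either independent or attached to distinct sites of the same copy. Each site lies in boundedly many clusters of size at most $K$. Hence \eqref{ysmall} and \eqref{pair} give, for fixed $u>0$,
\begin{equation}\label{error}
\sum_{2\le|\Gamma|\le K}\ \sum_{\alpha\ne\beta}\E\big[{\bf 1}_{|y_\alpha|>u}(1\wedge|y_\beta|)\big]\le Cn^{-\delta/4}M_n(u)+C/n.
\end{equation}

{\em Step 2: positivity of the jump measure.}\quad
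Let $h\in C^\infty(\RR^m)$ vanish for $|a|\le u$ and be constant outside a compact set. Then $h(a)=\int(e^{i\langle t,a\rangle}-1)\tilde h(t)dt$ for a Schwartz function $\tilde h$. With $\Delta_yh:=h(\cdot+y)-h$, we have
$$\int z_\Gamma(t)\tilde h(t)dt=\E\,\Delta_{y_1}\cdots\Delta_{y_{|\Gamma|}}h(0).$$
For $|\Gamma|\le K$, this iterated difference vanishes unless $|y_\alpha|>u/K$ for some $\alpha$. It is also bounded by $C(1\wedge|y_\beta|)$ for every $\beta$.

The series truncated at size $K$ is $O(n^d)$ for all $t$, and $F$ has polynomial growth. So the region $|t|>n^{\delta/4}$ contributes $o(1)$ to the integral of either against $\tilde h$. By \eqref{error},
\begin{equation}\label{fourier}
\int F(t)\tilde h(t)dt=\int h\,d\Pi_n+O\big(n^{-\delta/4}M_n(u/K)\big)+o(1).
\end{equation}
Choosing $h\ge0$ with $h(a)=1$ for $|a|\ge2u$, we get
$$M_n(2u)\le C_u\big(1+n^{-\delta/4}M_n(u/K)\big).$$
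Iterate this inequality $\lceil4d/\delta\rceil$ times and use $M_n\le Cn^d$. It follows that $\sup_nM_n(u)<\infty$ for every $u>0$. The error terms in \eqref{fourier} therefore tend to zero. Hence there is a positive Radon measure $\Pi$ on $\RR^m\setminus\{0\}$ such that
\begin{equation}\label{pi}
\int F(t)\tilde h(t)dt=\lim_{n\to\infty}\int h\,d\Pi_n=\int h\,d\Pi,\qquad h\in C_c^\infty(\RR^m\setminus\{0\}).
\end{equation}

{\em Step 3: removal of the jumps.}\quad
Fix $t$ and $h\in C_c^\infty(\RR^m)$ with $0\le h\le1$ and $h(a)=0$ for $|a|\le u$. Apply Lemma \ref{cluster.lm} also to
$$u_k'=e^{i\langle t,Y_k\rangle}(1-h(Y_k))-1.$$
We have $|u_k|+|u_k'|\le C(1\wedge|Y_k|)$ and $|u_k-u_k'|\le{\bf 1}_{|Y_k|>u}$. By \eqref{error}, the terms of size at least two in the two expansions differ by $o(1)$ in total. Comparing the terms of size one, we obtain
$$\lim_{n\to\infty}\E\Big[e^{i\langle t,S\rangle}\prod_k(1-h(Y_k))\Big]=\exp\Big(F(t)-\int e^{i\langle t,a\rangle}h(a)\Pi(da)\Big).$$
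The expectations on the left are positive-definite functions of $t$. Thus
\begin{equation}\label{factor}
\exp\Big(F(t)-\int(e^{i\langle t,a\rangle}-1)h(a)\Pi(da)\Big)
\end{equation}
is a characteristic function. Its modulus is at most $1$, so letting $h$ increase to $1$ on $\RR^m\setminus\{0\}$ gives
$$\int(1-\cos\langle t,a\rangle)\Pi(da)\le-{\rm Re}\,F(t).$$
Integrating over $|t|\le1$ shows that $\Pi$ is a L\'evy measure. Put
$$F_1(t)=\int\big(e^{i\langle t,a\rangle}-1-i\langle t,a\rangle{\bf 1}_{|a|\le1}\big)\Pi(da).$$
After shifting the laws in \eqref{factor} and passing to the limit, we see that $e^{F-F_1}$ is a characteristic function. By \eqref{pi}, the Fourier transform of the tempered function $F-F_1$ is supported at the origin, so $F-F_1$ is a polynomial.

Marcinkiewicz's theorem \cite[Chapter II]{LO} states that a characteristic function on $\RR$ which is the exponential of a polynomial is Gaussian, possibly degenerate. Applying it along each line through the origin, we find that $e^{F-F_1}$ is Gaussian. Hence $S$ is infinitely divisible.
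\end{proof}

\subsection{The characteristic functional}
The next statement is a routine consequence of the L\'evy--Khintchine formula on $\cD'$ \cite{Fe,FM}. It does not require \eqref{small}.

\begin{Tm}\label{lk.tm}
Every infinitely divisible white noise has the form \eqref{lk}, with $P_0$ and $\nu$ uniquely determined.
\end{Tm}

\begin{proof}
By the formula just cited, there are a unique continuous covariance form $B$ on $\cD$ and a unique $\sigma$-finite measure $N$ on $\cD'\setminus\{0\}$ that induce the Gaussian covariance and the L\'evy measure of every vector $(w(f_1),\ldots,w(f_n))$. Both are translation-invariant by (W1).

If $f$ and $g$ have disjoint supports, then (W2) gives $B(f,g)=0$ and $\langle u,f\rangle\langle u,g\rangle=0$ for $N$-almost all $u$. The first identity shows that the kernel of $B$ is supported on the diagonal, whence $B(f,f)=\int P_0|\hat f|^2$. The second, applied to countably many pairs $(f,g)$, shows that $N$-almost every $u$ is supported at one point. Thus $\langle u,f\rangle=a(\partial)f(x)$ for a unique pair $(x,a)$.

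Let $\chi\in\cD$ equal $1$ near $[0,1]^d$. By the continuity of $\cZ_w$ there is $m$ such that
$$\int(1\wedge\langle u,f\rangle^2)N(du)\le C(1+\|f\|^2_{H^m})\quad\text{whenever }{\rm supp}f\subset{\rm supp}\chi.$$
Let $G_R$ be the stationary Gaussian field with spectral density $(1+|\xi|)^{-2m-d-1}{\bf 1}_{|\xi|\le R}$. Put $f=\chi G_R$ and take expectations. The right side stays bounded as $R\to\infty$. The variance of $a(\partial)G_R(x)$ increases to a quantity comparable to $|a|_m^2$, which is infinite if $\deg a>m$. Hence
$$\int_{x\in[0,1]^d}(1\wedge|a|_m^2)dN<\infty,$$
and translation-invariance yields $N=dx\,\nu(da)$.

Finally, the difference between $\log\cZ_w$ and the last two terms of \eqref{lk} is $i$ times a real linear functional. This functional is continuous and translation-invariant, so it equals $b\int f$.
\end{proof}

\subsection{Proof of Theorem \ref{id.tm}}
The function
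$$f\longmapsto\sup_{0<\epsilon\le1}\epsilon^{-\delta}\E\big(1\wedge|w(f(\cdot/\epsilon))|\big)$$
is finite, even, subadditive and lower semicontinuous on the Fr\'echet space of test functions supported in $[-1,1]^d$. By Baire's theorem it is bounded near $0$, and hence on bounded sets.

Choose $\chi\in\cD$ supported in $(-1,1)^d$ with $\sum_{k\in\ZZ^d}\chi(\cdot-k)=1$. Given $f_1,\ldots,f_m\in\cD$, put
$$X_{n,k}=\big(w(f_l\,\chi(n\cdot-k))\big)_{1\le l\le m}.$$
Only $O(n^d)$ of these vectors are nonzero, their sum is $(w(f_l))_{l\le m}$, and they are $1$-dependent by (W2). The functions $f_l((\cdot+k)/n)\chi$ form a bounded set, so (W1) gives $\E(1\wedge|X_{n,k}|)\le Cn^{-\delta}$. The conclusion follows from Theorems \ref{sum.tm} and \ref{lk.tm}. \qed

\section{White Noises That Are Not Infinitely Divisible}\label{mask.section}

Fix a closed cube $Q$, integers $m\ge0$ and $k>m+d/2$, and $0<\kappa\le1$. Let $\RR^J$ be the space in which $J_mf$ takes its values, and let $\omega(a)=ce^{-|a|^\kappa}$ be a probability density on $\RR^J$. For $f\in C^\infty(Q)$ define
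\begin{align*}
\|f\|_{k,Q}^2&:=\sum_{|{\bf j}|\le k}\frac{k!}{{\bf j}!\,(k-|{\bf j}|)!}\int_Q|\partial^{\bf j}f|^2dx,\\
Z_Q(f)&:=\exp\Big(-\frac12\|f\|_{k,Q}^2+\int_Q\int_{\RR^J}\big(e^{i\langle a,J_mf(x)\rangle}-1\big)\omega(a)\,da\,dx\Big).
\end{align*}
The sum of $\|f\|_{k,Q}^2$ over a tiling of $\RR^d$ by cubes is $\|f\|_{H^k}^2$.

Let $E$ be a finite-dimensional subspace of $C^\infty(Q)$. We give it the norm $\|\cdot\|_{k,Q}$, written $|\cdot|$, and identify it with its dual. Define $e_x:\RR^J\to E$ by $\langle e_xa,f\rangle=\langle a,J_mf(x)\rangle$. Since $k-m-d/2\ge1/2$, the Sobolev embedding theorem gives
\begin{equation}\label{sobolev}
\|e_x\|\le A,\qquad\|e_x-e_y\|\le A|x-y|^{1/2},\qquad x,y\in Q.
\end{equation}
Let $g$ be the standard Gaussian density on $E$. For a finite set $X\subset Q$, put
$$p_X(z):=\E\,g\Big(z-\sum_{y\in X}e_ya_y\Big),$$
where the $a_y$ are independent with density $\omega$. Let $p(z)$ be the mean of $p_X(z)$ when $X$ is a Poisson process of unit intensity in $Q$. Then $p$ is the probability density on $E$ with characteristic function $Z_Q|_E$. {\bf All constants in this section, including $A$, are independent of $E$.}

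We bound translates of $p$ by multiples of $p$ (Theorem \ref{mask.tm} and Corollary \ref{mask.cr}). This allows us to perturb $Z_Q$ by signed measures (Lemma \ref{perturb.lm}).

\subsection{Hiding an extra impulse}

\begin{Tm}\label{mask.tm}
Let $B\ge1$, and let $b:Q\to\RR^J$ be measurable with $|b|\le B$. Then
$$\int_Qp(z-e_xb(x))dx\le e^{CB^\kappa}p(z)\quad\text{for all }z\in E.$$
\end{Tm}

\begin{proof}
If $V$ is a bounded random vector in $E$ with mean $\eta$, then Jensen's inequality gives
\begin{equation}\label{jensen}
g(z-\eta)\le e^{\E|V-\eta|^2/2}\,\E g(z-V).
\end{equation}
The same inequality follows for $p_X$ and $p$. Next, for $y\in X$ and $x\notin X$,
\begin{equation}\label{moves}
p_X(z-e_ya)\le e^{|a|^\kappa}p_X(z),\qquad p_X(z-e_xa)\le Ce^{|a|^\kappa}p_{X\cup\{x\}}(z).
\end{equation}
The first bound holds because $\omega(\cdot-a)\le e^{|a|^\kappa}\omega$. For the second, use \eqref{jensen} with $V=e_x(a+U)$, where $U$ is uniform in the unit ball of $\RR^J$. The density of $a+U$ is at most $Ce^{|a|^\kappa}\omega$.

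Let $\varrho$ be the distance from $x\notin X$ to $X$, with $\varrho=\infty$ if $X$ is empty. We claim that for $|b|\le B$,
\begin{equation}\label{claim}
p_X(z-e_xb)\le e^{4B^\kappa}p_X(z)+Ce^{3B^\kappa}(1\wedge B^2\varrho)^d\,p_{X\cup\{x\}}(z).
\end{equation}
If $\varrho\ge B^{-2}$, this follows from \eqref{moves}. Otherwise let $y\in X$ be nearest to $x$, and put
$$v=(e_x-e_y)b,\qquad M=(B^2\varrho)^{-1/2}>1.$$
Then $M|v|\le A$ by \eqref{sobolev}. For $\zeta\in E$ we have $g(\zeta-sv)=g(\zeta)e^{s\langle\zeta,v\rangle-s^2|v|^2/2}$. Treating the cases $\langle\zeta,v\rangle\le3B^\kappa$ and $\langle\zeta,v\rangle>3B^\kappa$ separately, we get
$$g(\zeta-v)\le e^{3B^\kappa}g(\zeta)+e^{A^2/2-3(M-1)B^\kappa}g(\zeta-Mv).$$
Take $\zeta=z-e_yb-\sum_{y'\in X}e_{y'}a_{y'}$, average over the amplitudes, and apply \eqref{moves}. This gives
\begin{align*}
p_X(z-e_xb)&\le e^{3B^\kappa}p_X(z-e_yb)+Ce^{-3(M-1)B^\kappa}p_X\big(z-(1-M)e_yb-Me_xb\big)\\
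&\le e^{4B^\kappa}p_X(z)+Ce^{-3(M-1)B^\kappa+2(MB)^\kappa}p_{X\cup\{x\}}(z).
\end{align*}
The last exponent is at most $3B^\kappa-M$, and $e^{-M}\le CM^{-2d}$. This proves \eqref{claim}.

For $x\in X$, let $\varrho_x$ be the distance from $x$ to $X\setminus\{x\}$. The open balls with centers $x\in X$ and radii $(1\wedge\varrho_x)/2$ are disjoint, so $\sum_{x\in X}(1\wedge\varrho_x)^d\le C$ for {\em every} finite $X\subset Q$. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\int_Q\phi(x,X\cup\{x\})dx=\E\sum_{x\in X}\phi(x,X)$ for $\phi\ge0$. Therefore
$$\E\int_Q(1\wedge B^2\varrho)^dp_{X\cup\{x\}}(z)dx=\E\Big[p_X(z)\sum_{x\in X}(1\wedge B^2\varrho_x)^d\Big]\le CB^{2d}p(z).$$
It remains to put $b=b(x)$ in \eqref{claim}, integrate in $x$, and average over $X$.
\end{proof}

\begin{Cr}\label{mask.cr}
Let $\kappa=1/2$ and $\vartheta=(4d+1)/(4d+2)$. Let $Q'\subset Q$ be a unit cube, and let $b:Q'\to\RR^J$ satisfy $\|b\|_{C^1}\le B$ with $B\ge1$. Then $\eta=\int_{Q'}e_xb(x)dx$ satisfies
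$$p(z-\eta)\le e^{CB^\vartheta}p(z)\quad\text{for all }z\in E.$$
\end{Cr}

\begin{proof}
Put $n=\lfloor B^{2/(2d+1)}\rfloor$ and $N=n^d\le B$. Split $Q'$ into $N$ equal cubes, and choose independent uniform points $x_1,\ldots,x_N$, one in each. Then $V=N^{-1}\sum_le_{x_l}b(x_l)$ has mean $\eta$, and $\E|V-\eta|^2\le CB^2/(Nn)$ by \eqref{sobolev}.

Each $x_l$ has density at most $N$. Apply \eqref{jensen}, and then apply Theorem \ref{mask.tm} once for each $x_l$, with $B/N$ in place of $B$. We obtain
$$\log\frac{p(z-\eta)}{p(z)}\le\frac{CB^2}{Nn}+N\log N+C\sqrt{BN}\le CB^\vartheta.\qedhere$$
\end{proof}

\begin{Lm}\label{perturb.lm}
Let $\eta$ be a random linear functional on $C^\infty(Q)$ such that $\E\,p(z-\eta|_E)\le C_0p(z)$ for all $E$ and all $z\in E$. Let $\lambda$ be a real random variable with $|\lambda|\le1$. If $0<\epsilon\le(\log2)/C_0$, then
$$Z_Q(f)\exp\big(\epsilon\,\E[\lambda e^{i\eta(f)}]\big)$$
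is positive-definite on $C^\infty(Q)$.
\end{Lm}

\begin{proof}
It suffices to consider one space $E$. Define a signed measure on $E$ by $\sigma(U)=\E[\lambda{\bf 1}_{\eta|_E\in U}]$. Then $|\sigma|*p\le C_0p$, so $|\sigma^{*n}*p|\le C_0^np$ for all $n$. On $E$, the functional is the Fourier transform of the integrable function
$$\sum_{n\ge0}\frac{\epsilon^n}{n!}\,\sigma^{*n}*p\ \ge\ (2-e^{\epsilon C_0})p\ \ge\ 0.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{nonid.tm}}
Take $Q=[0,1]^d$, $m=0$ and $\kappa=1$, so that $\int(e^{ias}-1)\omega(a)da=-s^2/(1+s^2)$. Let $\eta(f)=\pm f(x)$, where $x$ is uniform in $Q$ and the sign is symmetric and independent of $x$. Theorem \ref{mask.tm} and Lemma \ref{perturb.lm}, with $\lambda=-1$, show that
$$Z_Q(f)\exp\Big(\epsilon\int_Q(1-\cos f(x))dx\Big)$$
is positive-definite for small $\epsilon>0$. The functional \eqref{example} is the product of the integer translates of this one, so it is positive-definite on $\cD$. It is also continuous on $\cS$ and equals $1$ at $0$. By the Minlos--Bochner theorem \cite{GV}, it is the characteristic functional of a random tempered distribution $w$.

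Formula \eqref{example} is invariant under translations and rotations, and it gives $\cZ_w(f+g)=\cZ_w(f)\cZ_w(g)$ when $fg=0$. So $w$ is a rotation-invariant white noise. Since $\cZ_w(tf)$ is analytic near $t=0$, all moments are finite. Moreover
$${\rm Var}\,w(f)=\|f\|^2_{H^k}+(2-\epsilon)\|f\|_2^2,$$
so $w$ has order $k$.

Finally,
$$\log\cZ_w(tf)=-\frac{t^2}2\|f\|^2_{H^k}+\int(e^{ita}-1)(\nu_+-\nu_-)(da),$$
where $\nu_+$ and $\nu_-$ are the finite positive measures on $\RR\setminus\{0\}$ arising from the two integrals in \eqref{example}. The measure $\nu_+$ has no atoms, whereas $\nu_-\{1\}>0$ if $f=1$ on an open set. If $w(f)$ were infinitely divisible with L\'evy measure $\nu'$, uniqueness in the L\'evy--Khintchine formula would give $\nu'+\nu_-=\nu_+$. This is impossible. \qed

\subsection{Proof of Theorem \ref{nonlocal.tm}}
Put $Q_1=[0,1]^d$. We first construct a functional on $C^\infty(Q_1)$ that vanishes on every function having a zero.

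Let $u_{\bf n}$, ${\bf n}\in\ZZ_+^d$, be the orthonormal tensor Legendre polynomials on $Q_1$. The operator $T=1-\sum_j\partial_jx_j(1-x_j)\partial_j$ is symmetric on $C^\infty(Q_1)$, and
$$Tu_{\bf n}=\mu_{\bf n}u_{\bf n},\qquad\mu_{\bf n}=1+\sum_jn_j(n_j+1).$$
We have $\sum_{\bf n}\mu_{\bf n}^{-d}<\infty$. Also $\sup|u_{\bf n}|=\prod_j\sqrt{2n_j+1}$, so Markov's inequality for polynomials gives $\|u_{\bf n}\|_{C^1}\le C\mu_{\bf n}^{d+1}$.

Let $\vartheta$ be as in Corollary \ref{mask.cr}. Fix $1<s<1/\vartheta$, and put $c_j=cj^{-s}$ with $c>0$ small. Let $\zeta_{\bf n}$ be independent random variables with density proportional to the classical product
$$\prod_{j\ge1}\Big(\frac{\sin c_jt}{c_jt}\Big)^2.$$
Their characteristic function is nonnegative and is supported in $[-2\sum c_j,2\sum c_j]$. The factors with $c_j|t|\ge2$ show that the density is $O(e^{-c'|t|^{1/s}})$ for some $c'>0$. Hence $\E e^{C|\zeta_{\bf n}|^\vartheta}<\infty$ for every $C$.

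For $f\in C^\infty(Q_1)$ define
$$\eta(f)=\sum_{\bf n}\zeta_{\bf n}\mu_{\bf n}^{2d+1}\int_{Q_1}fu_{\bf n}\,dx,\qquad\Theta(f)=\E e^{i\eta(f)}\ge0.$$
If $\Theta(f)\ne0$, then $|\int fu_{\bf n}|\le Cc\mu_{\bf n}^{-2d-1}$ for all ${\bf n}$. For $c$ small enough this implies $\sup_{Q_1}|f|\le1/2$. Put
$$H(f):=\tfrac12\big(\Theta(f-1)+\Theta(f+1)\big)=\E\big[\cos(\eta(1))e^{i\eta(f)}\big].$$
Then $H\ge0$, $H(1)>0$, and
\begin{equation}\label{hzero}
H(f)=0\quad\text{unless }|f|\ge1/2\text{ everywhere on }Q_1.
\end{equation}

We now use the results of this section with $Q=[0,2]^d$, $m=10d+4$, $k=m+d$ and $\kappa=1/2$. By the symmetry of $T$,
$$\eta(f)=\int_{Q_1}v\,T^{5d+2}f\,dx,\qquad v=\sum_{\bf n}\zeta_{\bf n}\mu_{\bf n}^{-3d-1}u_{\bf n}.$$
Thus $\eta(f)=\int_{Q_1}\langle b,J_mf\rangle dx$ for a random function $b$ with
$$\|b\|_{C^1}\le B:=1+C\sum_{\bf n}\mu_{\bf n}^{-2d}|\zeta_{\bf n}|.$$
Since $B^\vartheta\le1+C\sum_{\bf n}\mu_{\bf n}^{-d}|\zeta_{\bf n}|^\vartheta$, Jensen's inequality gives $\E e^{CB^\vartheta}<\infty$ for every $C$.

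Let $y$ be uniform in $Q_1$ and independent of $\eta$. By Corollary \ref{mask.cr}, the functional $f\mapsto\eta(f(\cdot+y))$ satisfies the hypothesis of Lemma \ref{perturb.lm}. Taking $\lambda=\cos\eta(1)$, we find $\epsilon>0$ such that
\begin{equation}\label{cell}
Z_Q(f)\exp\Big(\epsilon\int_{Q_1}H(f(\cdot+y))dy\Big)
\end{equation}
is positive-definite. Define
$$\cZ_0(f)=\prod_{n\in\ZZ^d}Z_Q(f(\cdot+n)),\qquad G(f)=\int_{\RR^d}H(f(\cdot+y))dy,\qquad\cZ_1=\cZ_0e^{\epsilon G}.$$
The cubes $Q+n$ cover almost every point $2^d$ times. So $\cZ_0$ has the form \eqref{gv} with a L\'evy exponent $\Psi$, and it defines an infinitely divisible white noise $w_0$ with finite moments of all orders.

The functional $\cZ_1$ is the product of the integer translates of \eqref{cell}, so it is positive-definite. It is translation-invariant, and it is continuous on $\cS$ by \eqref{hzero} and dominated convergence. Let $w_1$ be the corresponding random tempered distribution.

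To verify (W2) for $w_1$, suppose that $fg=0$. If $f+g$ has a zero in $Q_1$, then $f$ and $g$ both vanish there, and $H(f+g)=H(f)=H(g)=0$. Otherwise, since $Q_1$ is connected, one of $f,g$ vanishes on all of $Q_1$. In either case $H(f+g)=H(f)+H(g)$. Applying this to all translates gives $G(f+g)=G(f)+G(g)$, so $w_1$ is a white noise.

Statement (i) follows from \eqref{hzero}. So does the identity $G(tf)=0$ for small $t$, which shows that $w_1$ has the same moments as $w_0$.

It remains to prove (ii). The functionals $F=\log\cZ_w$ in \eqref{gv} and \eqref{lk} satisfy
\begin{equation}\label{local}
F(f+g+h)+F(g)=F(f+g)+F(g+h)\quad\text{if }{\rm supp}f\cap{\rm supp}\,h=\emptyset.
\end{equation}
If $w_1$ had either property in (ii), then $G$ would satisfy \eqref{local}; in the infinitely divisible case we use Theorem \ref{lk.tm}. By a partition of unity in the first coordinate, any $f\in\cD$ is a sum $f_1+\cdots+f_n$ in which $f_j$ and $f_l$ have disjoint supports for $|j-l|\ge2$, and any two consecutive terms are supported in a slab of width less than one. From \eqref{local} and \eqref{hzero} we would get
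$$G(f_1+\cdots+f_j)=G(f_1+\cdots+f_{j-1})\quad\text{for all }j,$$
and so $G(f)=0$. But $G(f)>0$ when $f=1$ on $[0,2]^d$. This contradiction completes the proof. \qed

\section{Sparse Stochastic Processes}\label{sparse.section}

We now prove Theorem \ref{sparse.tm}. We then apply Theorems \ref{id.tm} and \ref{nonid.tm} to dilation-invariant noises and to the equation \eqref{spde}.

\subsection{Proof of Theorem \ref{sparse.tm}}
We need the following strengthening of Marcinkiewicz's theorem, due to Ostrovskii, and a result on the zeros of the Laplace functional.

\begin{Lm}[{\cite[Chapter II]{LO}}]\label{ostrovskii.lm}
Let $X$ be a real random variable such that $\E e^{tX}$ is an entire function of $t$ without zeros. If $\log^+\log\E e^{r|X|}=o(r)$ as $r\to\infty$, then $X$ is Gaussian, possibly degenerate.
\end{Lm}

\begin{Tm}\label{zerofree.tm}
Let $w$ be a white noise with $\E e^{w(f)}<\infty$ for all $f\in\cD$. Then $L(f):=\E e^{w(f)}$ is nonzero for every complex-valued test function $f$.
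\end{Tm}

\begin{proof}
On the Fr\'echet space of complex test functions supported in a fixed ball, $\E e^{|w(f)|}$ is finite, convex and lower semicontinuous, and hence locally bounded. It follows that $L$ is continuous on this space. It is entire on each finite-dimensional subspace.

We first show that
\begin{equation}\label{product}
L(g+h+h')L(g)=L(g+h)L(g+h')\quad\text{if }{\rm supp}\,h\cap{\rm supp}\,h'=\emptyset.
\end{equation}
Consider a joint cumulant of order $n$ of $w(g),w(h),w(h')$ that involves both $w(h)$ and $w(h')$. Split its $n$ test functions into pieces whose supports have diameter less than $n^{-1}{\rm dist}({\rm supp}\,h,{\rm supp}\,h')$, and expand by multilinearity. In each term, the $n$ supports cannot form a chain from ${\rm supp}\,h$ to ${\rm supp}\,h'$. The variables therefore fall into two independent groups, and the term vanishes. Thus the Taylor series of $\log L(tg+sh+s'h')$ has no monomial divisible by $ss'$. Analytic continuation gives \eqref{product}.

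Suppose that $L$ has a zero. Choose $f$ with $L(f)=0$ for which the multiplicity $\mu$ of the zero of $t\mapsto L(tf)$ at $t=1$ is as small as possible. By rescaling, every zero of every function $t\mapsto L(tg)$ has multiplicity at least $\mu$. From now on we use test functions supported in a ball whose interior contains ${\rm supp}f$.

By Rouch\'e's theorem, there are a disc $D$ centered at $1$ and a convex open neighborhood ${\mathcal U}$ of $f$ such that, for $g\in{\mathcal U}$, the function $t\mapsto L(tg)$ has no zero on $\partial D$ and has $\mu$ zeros in $D$, counted with multiplicity. By minimality these zeros coincide; call the point $z(g)$. The argument principle shows that $z$ is holomorphic on finite-dimensional slices of ${\mathcal U}$. Let $z'(g;h)$ be its derivative at $g$ in the direction $h$.

Let $h,h'$ have disjoint supports, and let $s,s'$ be small. Apply \eqref{product} to $tg$, $tsh$ and $ts'h'$ with $t=z(g)$. The left side vanishes, so $z(g+sh)=z(g)$ or $z(g+s'h')=z(g)$. Hence
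\begin{equation}\label{derivative}
z'(g;h)\,z'(g;h')=0\quad\text{for all }g\in{\mathcal U}.
\end{equation}

Choose $y\ne0$ so small that $\tau_yf\in{\mathcal U}$. Since $z(sf)=1/s$ for $s$ near $1$, we have $z'(f;f)=-1$. Splitting $f$ by a partition of unity, we find $h$ whose support has diameter less than $|y|$ and for which $z'(f;h)\ne0$. The support of $h'=\tau_yh$ is disjoint from that of $h$, and (W1) gives
$$z'(\tau_yf;h')=z'(f;h)\ne0.$$
As $g$ runs along the segment from $f$ to $\tau_yf$, both factors in \eqref{derivative} are analytic and neither is identically zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse.tm}]
Suppose that \eqref{tail} fails for all $f$ and $C$. Since
$$\sup_{s>0}\big((r+1)s-Cs\log s\big)\le Ce^{(r+1)/C},$$
integration of the tail shows that $\log\E e^{r|w(f)|}=O(e^{r/C})$ for every $C>0$. By Theorem \ref{zerofree.tm} and Lemma \ref{ostrovskii.lm}, every $w(f)$ is Gaussian. Hence $w$ is Gaussian.
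\end{proof}

\subsection{Dilation-invariant white noises}
Self-similar solutions of \eqref{spde} call for a self-similar driving term. When the scaling exponent is positive, Theorem \ref{id.tm} identifies all such terms. We write $a(\partial)=\sum_{\bf j}a_{\bf j}\partial^{\bf j}$.

\begin{Cr}\label{selfsimilar.cr}
Let $\beta>0$, and let $w$ be a white noise with values in $\cS'$ such that $w(f(\cdot/t))$ and $t^\beta w(f)$ have the same law for all $f\in\cD$ and $t>0$. Then $w$ has the form \eqref{lk}. The polynomial $P_0$ is zero or homogeneous of degree $d-2\beta$. The measure $\nu$ is carried by polynomials of bounded degree, and its image under $(a_{\bf j})\mapsto(t^{\beta+|{\bf j}|}a_{\bf j})$ is $t^d\nu$.
\end{Cr}

Thus $w$ is a Gaussian noise plus a finite sum $\sum_{\bf j}\partial^{\bf j}w_{\bf j}$. The $w_{\bf j}$ are possibly dependent stable L\'evy noises, with indices $d/(\beta+|{\bf j}|)$.

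\begin{proof}
We obtain a positive moment by a Borel--Cantelli argument, as in \cite{DH}. Since $w$ is tempered, there is $N\ge1$ such that, with positive probability, $w(\tau_xf)=O(|x|^N)$ as $|x|\to\infty$ for all $f\in\cD$. For large $|y|$, the variables $w(\tau_{ny}f)$, $n\ge1$, are independent and identically distributed. Hence $\E|w(f)|^{1/N}<\infty$, and \eqref{small} holds with $\delta=\beta/N$.

Theorem \ref{id.tm} now gives \eqref{lk}. The scaling properties of $P_0$ and $\nu$ follow from their uniqueness. The finite number $\nu\{\deg a>m\}$ equals $t^d$ times itself, so it is zero.
\end{proof}

\subsection{Solutions of the fractional Laplace equation}
Let $\phi\in\cD$ be even and equal to $1$ near the origin. For $\gamma>0$ define
$$\widehat{If}(\xi):=\Big(\hat f(\xi)-\phi(\xi)\sum_{|{\bf j}|\le\gamma-d/2}\frac{\partial^{\bf j}\hat f(0)}{{\bf j}!}\xi^{\bf j}\Big)|\xi|^{-\gamma}.$$
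This is the operator $I_{\gamma,2}$ of \cite{SU} with its correction confined to low frequencies.

\begin{Cr}\label{solution.cr}
Let $w$ be a white noise with mean zero, finite variance and order $k$. Then $\Phi(f):=w(If)$ solves \eqref{spde}, in the sense that $\Phi((-\triangle)^{\gamma/2}f)=w(f)$ for all $f\in\cD$. If $k<d/2$, then $\Phi$ is infinitely divisible. If $w$ is the noise \eqref{example}, then $\Phi(f)$ is not infinitely divisible for some $f\in\cD$.
\end{Cr}

\begin{proof}
The noise $w$ extends to $H^k$ by continuity in mean square. By Taylor's formula, $I$ maps $\cS$ continuously into $H^k$. The derivatives of $|\xi|^\gamma\hat f$ of order at most $\gamma-d/2$ vanish at the origin, so $I(-\triangle)^{\gamma/2}f=f$. This proves the first assertion.

Infinite divisibility is preserved under limits in law, so the second assertion follows from Theorem \ref{id.tm}. Finally, $I\cS$ contains every $f\in\cS$ whose Fourier transform has compact support in $\RR^d\setminus\{0\}$. Hence $I\cD$ is dense in $H^k$. If every $\Phi(f)$ were infinitely divisible, then every $w(f)$ would be too, contrary to Theorem \ref{nonid.tm}.
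\end{proof}

\end{document}
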